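\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\def\bR{{\mathbb R}}
\def\bp{{\boldsymbol p}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\br{{\boldsymbol r}}
\def\be{{\boldsymbol e}_1}
\def\mA{\mathscr A}
\def\mR{\mathscr R}
\def\cU{\mathcal U}
\def\sn{\mathsf n}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Existence and breakdown of perturbative non-equilibrium steady states for the Klein-Gordon field in 1+3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small Hack and Verch studied a massive scalar field with quartic interaction, prepared as two heat baths in contact along a plane. They obtained convergence to a non-equilibrium steady state (NESS) at first order in the coupling, both with a spatial cutoff of the interaction and in the adiabatic limit, and expected the same at all orders. We decide both cases. With a cutoff, the state converges at every order and for every polynomial interaction, with error $O(t^{-1})$ for even interactions. In the adiabatic limit the initial state exists at every order, but convergence fails at second order whenever the two temperatures differ. The two-point function then grows linearly in time, and its slope is an average of the Boltzmann collision term along particle trajectories. Removing the cutoff after the long-time limit fails at second order as well.}

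\tableofcontents

\section{Introduction}

When two semi-infinite systems at different temperatures are joined along a plane, one expects the state near the plane to settle into a non-equilibrium steady state (NESS) in the sense of \cite{Ruelle}. For the free Klein-Gordon field this was confirmed in \cite{Doyon}: in the limit, right-moving modes have the temperature of the left reservoir and left-moving modes that of the right one. Hack and Verch \cite{HV} took up the interacting problem in perturbative algebraic quantum field theory (pAQFT). They constructed an initial state $\omega_G^V$ and studied its evolution under the interacting dynamics $\alpha_t^V$. Their main result \cite[Theorem 4.2]{HV} states that, for a massive field with quartic interaction, $\omega_G^V\circ\alpha_t^V$ converges at first order in the coupling $\lambda$, with error $O(t^{-1})$. It covers both an interaction with a spatial cutoff $h$ and the adiabatic limit $h\to1$. They expected both statements to hold at all orders and left this open, together with the existence of the adiabatic limit of $\omega_G^V$ beyond first order.

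We show that the first of the two statements holds at all orders and that the second does not. For compactly supported $h$, Theorem \ref{thm_cutoff} gives convergence at every order, with an explicit formula for the limit. The rate $O(t^{-1})$ persists for all even polynomial interactions. In the adiabatic limit, Theorem \ref{thm_adiabatic} shows that $\omega^V_G$ exists at every order, and that the $\lambda^2$-coefficient of the two-point function equals $ct+o(t)$ with an explicit constant $c$. This constant is non-zero for suitable test functions if and only if the two temperatures differ. Theorem \ref{thm_order} shows that exchanging the limits $t\to\infty$ and $h\to1$ does not help. All statements concern formal power series, and we make no claim about non-perturbative steady states.

The closest earlier results for a localised interaction are return to equilibrium at all orders for a KMS initial state \cite{DFP}, and the absence of secular growth for a wider class of initial states \cite{GPS}. Our proof of Theorem \ref{thm_cutoff} uses the same mechanism, namely the integrable time decay of the propagators. Constructions of NESS by such expansions in quantum statistical mechanics can be found in \cite{FMU}, following \cite{BM}. What we add here is convergence, with a rate, for the non-stationary two-temperature state.

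The larger part of the work concerns the adiabatic limit. In \cite{DFP}, return to equilibrium fails in this limit for an initial state which is in equilibrium for the \emph{free} dynamics. That result does not apply to $\omega_G^V$, whose reservoirs are in equilibrium for the interacting dynamics. It is well known in the physics literature that homogeneous non-thermal states produce pinch singularities or secular terms proportional to a collision integral \cite{AS,GL}, and loop diagrams of this kind are discussed in \cite{GPS}. For non-relativistic particles with slowly varying initial data, the collision term was derived at second order in \cite{BCEP}. In our problem the data vary on a microscopic scale, the limiting occupation number is discontinuous, and the graphs need renormalisation. Moreover, the thermal mass depends on space and time. Its graphs are a priori of size $t^2$, and we have to show that their sum is $o(t)$. The use of $L^3$ norms of the propagator is borrowed from the $\ell_3$-dispersivity condition of \cite{LS}.

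Section \ref{sec_prelim} fixes the setting, and Section \ref{sec_linear} states the estimates we need for the free field. Section \ref{sec_int} contains the two main theorems, and Section \ref{sec_order} treats the opposite order of limits. The longer computations are given in the appendices.

\section{Preliminaries}\label{sec_prelim}

\subsection{The free field and glued states}

We consider a real scalar field of mass $m>0$ with Klein-Gordon operator $K=\partial_0^2-\nabla^2+m^2$. We write $\jb x=(1+|x|^2)^{1/2}$ and, for $\bp\in\bR^3$,
$$
E=\sqrt{m^2+|\bp|^2},\qquad v=\frac{p^1}{E},\qquad p\cdot x=-Ex^0+\bp\cdot\bx,\qquad d\mu=\frac{d^3p}{(2\pi)^3\,2E}.
$$
Given $k\in\bR$, we put $\bp'=\bp+k\be$ and denote the corresponding energy by $E'$. On spacetime we use the Fourier transform $\hat f(p)=\int f(x)e^{ip\cdot x}dx$. Functions of $x^1$ are written as $U(x^1)=\int\widetilde U(k)e^{ikx^1}dk$.

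The vacuum two-point function is $\Delta_{+,\infty}(x)=\int d\mu\,e^{ip\cdot x}$. The causal propagator is $\Delta=\Delta_R-\Delta_A=-2\Im\Delta_{+,\infty}$, where $K\Delta_R=\delta$. An occupation number $n(\bp)\ge0$ defines a Gaussian state with two-point function $\Delta_{+,\infty}+W$, where
\begin{equation}\label{eq_Wn}
W(x)=2\Re\int d\mu\;n(\bp)\,e^{ip\cdot x}.
\end{equation}
For $n=b_\beta\doteq(e^{\beta E}-1)^{-1}$ this is the KMS state $\omega_\beta$, and we write $W_\beta$ and $\Delta_{+,\beta}$.

Fix $0<\beta_1,\beta_2\le\beta_3<\infty$ and $\epsilon>0$. Let $\psi(x^0)$ and $\chi_2(x^1)$ be smooth real functions which vanish below $-\epsilon$ and equal $1$ above $\epsilon$, and let $\chi_1=1-\chi_2$. The gluing maps of \cite{HV} are $\sigma_i=\Delta\chi_i[K,\psi]$. They satisfy $\sigma_1+\sigma_2=1$ on solutions. The glued Gaussian state $\omega_G$ has the two-point function $\Delta_{+,G}=\Delta_{+,\infty}+W_G$ with
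$$
W_G=(\sigma_1\otimes\sigma_1)W_{\beta_1}+(\sigma_2\otimes\sigma_2)W_{\beta_2}+(\sigma_1\otimes\sigma_2+\sigma_2\otimes\sigma_1)W_{\beta_3}.
$$
For $\xi\in\bR$ we define
$$
n_\xi(\bp)=b_{\beta_1}\ \text{ if }v>\xi,\qquad n_\xi(\bp)=b_{\beta_2}\ \text{ if }v\le\xi,
$$
and denote the associated functions by $W_\xi$ and $\Delta_{+,\xi}$. The case $\xi=0$ is the free NESS $\omega_N$, for which we write $n_N$, $W_N$ and $\Delta_{+,N}$.

\subsection{Perturbative algebraic quantum field theory}

We use the framework of \cite{BF,FL}, with the sign conventions of \cite{FL}. The algebra $\mA_0$ consists of polynomial functionals $A=\sum_l\jb{a_l,\phi^{\otimes l}}$ whose kernels $a_l$ are compactly supported and microcausal. The latter means that their wave front sets avoid $\overline V{}_+^{\,l}\cup\overline V{}_-^{\,l}$. The product $\star$ is given by Wick's theorem with $\Delta_{+,\infty}$, and $\alpha_t$ is the free time evolution. A sequence of smooth symmetric functions $\mathcal N_l$ defines a linear functional $\omega(A)=\sum_l\jb{a_l,\mathcal N_l}$. We call the $\mathcal N_l$ its normal-ordered correlation functions.

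For a real polynomial $P$ and a real $h\in C_0^\infty(\bR^3)$, let
$$
V=\lambda\int d^4x\;\psi(x^0)h(\bx)P(\phi(x)),
$$
and let $\mR_V$ be the Bogoliubov map of $S(V)=\exp_T(-iV)$. Time-ordered products satisfy the usual normalisation conditions (Poincar\'e covariance, unitarity, Wick expansion and field equation) and are otherwise arbitrary. The algebra $\mA_V\subset\mA_0[[\lambda]]$ is generated by the $\mR_V(F)$, where $F$ is a time-ordered product of local functionals supported in $x^0>\epsilon$. We write $\phi_V=\mR_V(\phi)$.

The interacting dynamics is $\alpha_t^V(\mR_V(F))=\mR_V(\alpha_t(F))$. By \cite[Section 3]{FL}, for $t\ge0$ and $A\in\mA_V$,
\begin{equation}\label{eq_dyson}
\alpha_t^V(A)=\sum_{n\ge0}i^n\int_{t>t_1>\dots>t_n>0}[\alpha_{t_n}(K_V),[\dots[\alpha_{t_1}(K_V),\alpha_t(A)]\dots]]\,dt_1\cdots dt_n,
\end{equation}
where $K_V=\mR_V\big(\lambda\int\dot\psi\,h\,P(\phi)\big)$. The interacting KMS state of \cite{FL} is
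\begin{equation}\label{eq_KMS}
\omega_\beta^V(A)=\sum_{n\ge0}(-1)^n\int_{0<u_1<\dots<u_n<\beta}\omega_\beta^{\rm conn}\big(A\otimes\alpha_{iu_1}(K_V)\otimes\dots\otimes\alpha_{iu_n}(K_V)\big)\,du_1\cdots du_n.
\end{equation}

By $h\to1$ we mean the limit along every sequence $h_n\in C_0^\infty(\bR^3)$ which equals $1$ for $|\bx|\le n$ and is bounded uniformly in $n$, together with each derivative. Some van Hove sequences in the sense of \cite{HV} are of this kind. Hence the two notions of limit agree whenever both exist.

\subsection{Dispersive estimates}

We shall use three standard facts. Below, $\|g\|$ denotes a suitable Schwartz seminorm.

First, for every $M$,
\begin{equation}\label{eq_osc}
\Big|\int e^{is(E'-E)}g\,d^3p\Big|\le C\jb k^C\jb{sk}^{-M}\|g\|,\qquad
\Big|\int e^{is(E'+E)}g\,d^3p\Big|\le C\jb k^C\jb s^{-3/2}\|g\|.
\end{equation}
Indeed, the Hessian of $E$ is bounded below by $m^2E^{-3}$. The first bound follows by integration by parts in $p^1$, and the second by stationary phase for a strictly convex phase \cite[Chapter VIII]{Stein}.

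Second, regard $E$ as a Fourier multiplier. For $M$ large, $2\le q\le\infty$ and $1/q+1/q'=1$, one has \cite{MSW}
\begin{equation}\label{eq_Lq}
\|e^{isE}E^{-M}g\|_{L^q(\bR^3)}\le C\jb s^{-3(1/2-1/q)}\|g\|_{L^{q'}(\bR^3)}.
\end{equation}

Third, $e^{isE}(x^1/s)e^{-isE}=x^1/s+v$ converges to $v$ in the strong resolvent sense. Thus, for bounded continuous $\Phi$ and $g\in L^2$,
\begin{equation}\label{eq_velocity}
\big\|\big(\Phi(x^1/s)-\Phi(v)\big)e^{-isE}g\big\|_{L^2}\to0\qquad(|s|\to\infty).
\end{equation}

\section{NESS for the linear model}\label{sec_linear}

The bisolutions we meet are invariant under translations in $x^2$ and $x^3$. We describe them by a $2\times2$ matrix-valued \emph{symbol} $\sn$:
\begin{equation}\label{eq_symbol}
W(x,y)=\sum_{a',a=\pm1}\int\frac{dk\,d^3p}{(2\pi)^3\,2\sqrt{E'E}}\;\sn_{a'a}(k,\bp)\,e^{-ia'E'x^0+i\bp'\cdot\bx}\,e^{iaEy^0-i\bp\cdot\by}.
\end{equation}
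We say that $W$ is of \emph{interface type} if
\begin{equation}\label{eq_interface}
\sn(k,\bp)=\widetilde\chi_1(k)\sn_1(\bp)+\widetilde\chi_2(k)\sn_2(\bp)+\mathsf r(k,\bp)
\end{equation}
with Schwartz functions $\sn_1$, $\sn_2$ and $\mathsf r$. Note that $k\widetilde\chi_i(k)$ is a Schwartz function.

Let $T$ be a bisolution which is invariant under spatial translations and has Schwartz Cauchy data in $\bx-\by$. Then $(\sigma_i\otimes\sigma_j)T$ is of interface type. To see this, note that $\sigma_i$ moves Cauchy data by a bounded distance, and acts as $1$ or $0$ on data far to the left or right. After subtracting $\chi_1(y^1)$ and $\chi_2(y^1)$ times the asymptotic data, we are left with a Schwartz function of $(y^1,\bx-\by)$. In particular, $W_G$ is of interface type, with $\sn_i=b_{\beta_i}$ times the unit matrix.

The first proposition describes $W_G$ along the rays $x^1=\xi x^0$, and the second gives a rate near the contact plane. Both are proved in Appendix \ref{app_linear}.

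\begin{proposition}\label{prop_rays}
\begin{enumerate}
\item[(1)] For every derivative $\partial^\alpha$ in the two arguments, the functions $r\mapsto(\partial^\alpha W_G)(z,z-r)$, $z\in\bR^4$, are uniformly bounded and form a precompact subset of $L^3(\bR^4)$. The same holds for the functions $\partial^\alpha W_\xi$, $\xi\in\bR$.
\item[(2)] As $z^0\to\infty$, every $r$-derivative of $W_G(z,z-r)-W_{z^1/z^0}(r)$ tends to zero in $L^2(d^3r)$, uniformly in $\bz$ and $r^0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop_tube}
For $\bx,\by$ in a compact set and $x^0,y^0$ bounded below,
$$
\big|\partial^\alpha\big(W_G(x,y)-W_N(x-y)\big)\big|\le C\jb{\min(x^0,y^0)}^{-1},\qquad|\partial^\alpha W_N(x-y)|\le C\jb{x^0-y^0}^{-3/2}.
$$
\end{proposition}

The second bound improves on the rate $|t|^{-1}$ which is stated as sharp in \cite[Appendix C]{HV}. The coefficient of the leading term in that computation vanishes.

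\section{NESS for interacting models}\label{sec_int}

\subsection{The initial state}

The truncated $l$-point function of the free field $\phi$ in the state $\omega_\beta^V$ has the form $\delta_{l2}\Delta_{+,\beta}+T_{\beta,l}$. Here $T_{\beta,l}=O(\lambda)$ is the sum of the connected graphs from \eqref{eq_KMS} with $l$ external legs and at least one factor $K_V$. As in \cite{HV}, we call the vertices coming from these factors spectral. The following version of the cluster estimates of \cite{FL} is proved in Appendix \ref{app_cluster}.

\begin{proposition}\label{prop_cluster}
At each order in $\lambda$, only finitely many $T_{\beta,l}$ are non-zero, and they are smooth solutions of the free equation in each argument. For times in a bounded interval the following holds.
\begin{enumerate}
\item[(1)] For fixed $h$, all derivatives of $T_{\beta,l}$ decrease rapidly in $(\bx_1,\dots,\bx_l)$.
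\item[(2)] As $h\to1$, $T_{\beta,l}$ converges locally uniformly with all derivatives. The limit is invariant under spatial translations, and its derivatives decrease rapidly in the differences $\bx_i-\bx_j$.
\end{enumerate}
\end{proposition}

Put $\sigma_0=1$. We call a normalised functional on $\mA_0[[\lambda]]$ \emph{admissible} if its truncated functions are $\delta_{l2}\Delta_{+,G}+T_l$, where $T_l$ is a fixed finite real linear combination of functions $\sigma_i^{\otimes l}T_{\beta,l}$ with $i\in\{0,1,2\}$. Let $\omega_{i,\beta}$ be the admissible functional with $T_l=\sigma_i^{\otimes l}T_{\beta,l}$.

The state $\omega_G^V$ is defined in \cite[Theorem 4.1]{HV} by Feynman rules. In each connected graph of $\omega_\beta^V$ one takes the product of the spectral subgraphs. To its $l$ legs one applies $\sigma_1^{\otimes l}$ with $\beta=\beta_1$, $\sigma_2^{\otimes l}$ with $\beta=\beta_2$, and $1-\sigma_1^{\otimes l}-\sigma_2^{\otimes l}$ with $\beta=\beta_3$, and adds the results. All other lines are propagators of $\omega_G$. Thus the connected correlation functions of interacting fields are
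\begin{equation}\label{eq_five}
(\omega_G^V)^{\rm conn}=\omega_{1,\beta_1}^{\rm conn}+\omega_{2,\beta_2}^{\rm conn}+\omega_{0,\beta_3}^{\rm conn}-\omega_{1,\beta_3}^{\rm conn}-\omega_{2,\beta_3}^{\rm conn}.
\end{equation}
The coefficients add up to $1$, and our asymptotic formulae will be the same for all admissible functionals. It therefore suffices to prove them for these. If one applies the decomposition to each spectral subgraph separately, one obtains a single admissible functional, so this variant is covered too.

\subsection{Convergence to a NESS at all orders}

\begin{theorem}\label{thm_cutoff}
Let $P$ be any real polynomial and $h\in C_0^\infty(\bR^3)$. Let $\omega$ be $\omega_G^V$ or any admissible functional. For every $A\in\mA_V$ and at every order in $\lambda$, $\omega(\alpha_t^V(A))$ converges as $t\to\infty$ to
\begin{equation}\label{eq_NESS}
\omega_N^{V(h)}(A)\doteq\sum_{n\ge0}i^n\int_{0>t_1>\dots>t_n}\omega_N\big([\alpha_{t_n}(K_V),[\dots[\alpha_{t_1}(K_V),A]\dots]]\big)\,dt_1\cdots dt_n.
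\end{equation}
The integrals converge absolutely. The error is $O(t^{-1})$ if $P$ is even, and $O(t^{-1/2})$ in general. The limit is an $\alpha_t^V$-invariant state which does not depend on $\beta_3$, $\chi_1$ or $\psi$.
\end{theorem}

\begin{proof}
1.\ \emph{Nested commutators.} Fix $Y_0,\dots,Y_n\in\mA_0$, supported in a compact set $\mathcal C$. For $t_0\ge\dots\ge t_n$ put $Z=[\alpha_{t_n}(Y_n),[\dots[\alpha_{t_1}(Y_1),\alpha_{t_0}(Y_0)]\dots]]$. We claim that, for any functional $\omega'$ with smooth normal-ordered functions $\mathcal N_l$,
\begin{equation}\label{eq_nested}
|\omega'(Z)|\le C\,\|\mathcal N\|\prod_{j=1}^n\jb{t_{j-1}-t_j}^{-3/2}.
\end{equation}
Here $\|\mathcal N\|$ bounds finitely many derivatives of finitely many $\mathcal N_l$, with arguments in the union of the time translates of $\mathcal C$ by $t_0,\dots,t_n$.

Choose $L$ so large that translates of $\mathcal C$ by a time $\ge L$ are timelike separated from $\mathcal C$. Divide the $Y_j$ into groups by cutting wherever $t_{j-1}-t_j>L$, and expand $Z$ by Wick's theorem. Graphs in which some $Y_j$, $j\geq1$, has no line to $Y_0,\dots,Y_{j-1}$ cancel between the two terms of the $j$-th commutator. Hence every group except the latest has a line to a later group.

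The kernels and lines within one group form a compactly supported distribution. It depends continuously on the relative times, because $\star$ is continuous on microcausal functionals. These times range over a compact set, so the distribution is bounded by a fixed $C^M$ norm. A line between two groups is smooth, and all its derivatives are $O(d^{-3/2})$, where $d$ is the time difference. Taking one such line for each group except the latest gives \eqref{eq_nested}. The same proof applies to $\alpha_{t_n}(Y)\star Z$ for a further $Y\in\mA_0$.

2.\ \emph{Replacing the initial state.} Let $\omega$ be admissible. Its normal-ordered functions are sums of products of $W_G$ and the $T_l$. The latter have Schwartz Cauchy data by Proposition \ref{prop_cluster}(1), so their derivatives are $O(\prod_j\jb{x_j^0}^{-3/2})$. By Proposition \ref{prop_tube}, we can apply \eqref{eq_nested} to $\omega'=\omega-\omega_N$ with $\|\mathcal N\|=O(\jb{t_n}^{-1})$. Convolution powers of $\jb s^{-3/2}$ are again $O(\jb s^{-3/2})$. So \eqref{eq_dyson} gives, at each order,
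$$
|(\omega-\omega_N)(\alpha_t^V(A))|\le \frac Ct+C\int_0^t\jb{t-s}^{-3/2}\jb s^{-1}ds=O(t^{-1}).
$$

3.\ \emph{The tail.} Since $\omega_N$ is stationary, $\omega_N(\alpha_t^V(A))$ is given by \eqref{eq_NESS} with the restriction $t_n>-t$. By \eqref{eq_nested}, the integrals converge absolutely and the omitted part is $O(t^{-1/2})$.

If $P$ is even, then so is $K_V$. We may take $A$ even, because its odd part does not contribute. Expand $\omega_N(Z)$ completely into lines $\Delta_{+,\infty}$ and $W_N$, and consider the graph whose vertices are the groups. It is connected and all its degrees are even, so it remains connected when any one line is removed. By Proposition \ref{prop_tube}, each of its lines is $O(d^{-3/2})$. If $t_n<-t$ and $t$ is large, some line has $d\ge t/n$ and supplies a factor $O(t^{-3/2})$. A spanning tree of the remaining graph makes the time integrals converge. Hence the omitted part is $O(t^{-3/2})$.

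4.\ \emph{Properties of the limit.} Invariance follows from convergence, and \eqref{eq_NESS} does not involve $\beta_3$ or $\chi_1$. A change of $\psi$ conjugates all $\mR_V(F)$ by one unitary $Y\in\mA_0[[\lambda]]$ \cite[Sections 2 and 3]{FL}. This changes $\omega_N(\alpha_t^V(A))$ by $-\omega_N(Y^{-1}\star[Y,\alpha_t^V(A)])$, which is $O(t^{-3/2})$ by step 1 with one more commutator at time $0$.

Finally, \eqref{eq_NESS} is Hermitian and vanishes on the on-shell ideal. Let $A_j$ be the first coefficient of $A$ which is non-zero on-shell. Then $\omega_N^{V(h)}(A^*\star A)$ starts with $\lambda^{2j}\omega_N(A_j^*\star A_j)$. This coefficient is strictly positive because $n_N>0$. Thus the limit is a state in the sense of formal power series.
\end{proof}

\subsection{Breakdown in the adiabatic limit}

We define gain and loss rates for the occupation number $n_\xi$. With $n_j=n_\xi(\boldsymbol q_j)$, they are
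\begin{equation}\label{eq_rates}
\begin{aligned}
\Gamma_\xi^+(p)&=3\int d\mu(q_1)d\mu(q_2)d\mu(q_3)\,(2\pi)^4\delta(p+q_1-q_2-q_3)\,(1+n_1)n_2n_3,\\
\Gamma_\xi^-(p)&=3\int d\mu(q_1)d\mu(q_2)d\mu(q_3)\,(2\pi)^4\delta(p+q_1-q_2-q_3)\,n_1(1+n_2)(1+n_3).
\end{aligned}
\end{equation}
In the centre-of-mass frame, the $q_2,q_3$ integral is an integral over a sphere, on which the discontinuities of the integrand have measure zero. By dominated convergence, $\Gamma_\xi^\pm(p)$ is continuous in $(\xi,p)$, also for $p$ slightly off the mass shell. On the mass shell it is strictly positive and polynomially bounded. Processes $1\leftrightarrow3$ and $0\leftrightarrow4$ are kinematically forbidden near the mass shell, so that there
\begin{equation}\label{eq_ratesFT}
\Gamma_\xi^\pm(p)=\int d^4r\;e^{\pm ip\cdot r}\Delta_{+,\xi}(r)^3.
\end{equation}

The Boltzmann collision term, and its average along the trajectory which arrives at $x^1=0$ with momentum $\bp$, are
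$$
Q_\xi(\bp)=\frac{(1+n_\xi)\Gamma_\xi^+-n_\xi\Gamma_\xi^-}{12E},\qquad
\overline Q(\bp)=\int_0^1Q_{\xi(\theta,\bp)}(\bp)\,d\theta,\qquad\xi(\theta,\bp)=-v\,\frac{1-\theta}\theta.
$$
Note that $n_{\xi(\theta,\bp)}(\bp)=n_N(\bp)$.

\begin{theorem}\label{thm_adiabatic}
Let $\omega$ be $\omega_G^V$ or any admissible functional.
\begin{enumerate}
\item[(1)] For every $P$ and $t\ge0$, the limit $h\to1$ of $\omega(\alpha_t^V(A))$, $A\in\mA_V$, exists at every order in $\lambda$.
\item[(2)] Let $P(\phi)=\phi^4/4!$, and let $f\in C_0^\infty(\bR^4)$ be real and supported in $x^0>\epsilon$. Let $C_f(t)$ be the coefficient of $\lambda^2$ in $\lim_{h\to1}\omega\big(\alpha_t^V(\phi_V(f)\star\phi_V(f))\big)$. Then
\begin{equation}\label{eq_slope}
\lim_{t\to\infty}\frac{C_f(t)}t=2\int d\mu\;|\hat f(p)|^2\,\overline Q(\bp).
\end{equation}
\item[(3)] The right-hand side vanishes for all such $f$ if and only if $\beta_1=\beta_2$. In particular, for $\beta_1\ne\beta_2$ the limit $\lim_{t\to\infty}\lim_{h\to1}\omega_G^V\circ\alpha_t^V$ does not exist at second order.
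\end{enumerate}
\end{theorem}

\begin{proof}
(1) By causality, $\alpha_t^V(A)$ does not depend on $h$ once $h=1$ on a large ball, and its coefficients have compact support. The claim follows from Proposition \ref{prop_cluster}(2).

(2) In Appendix \ref{app_second} we write $C_f=C_4+C_{\rm sun}+C_{\rm tad}$. The first term contains the initial four-point correlations and is bounded. The second comes from the sunset graph and has the slope \eqref{eq_slope}. The third collects all graphs generated by the thermal mass and is $o(t)$.

(3) If $\beta_1=\beta_2$, energy conservation in \eqref{eq_rates} gives $Q_\xi=0$. For the converse, let $\overline\Gamma{}^\pm$ be the $\theta$-averages of $\Gamma^\pm_{\xi(\theta,\bp)}(p)$. They are continuous and positive functions of $\bp$, and
$$
12E\,\overline Q=(1+n_N)\overline\Gamma{}^+-n_N\overline\Gamma{}^-.
$$
The restrictions of the $\hat f$ to the mass shell, for real test functions $f$, are dense in Schwartz space. Translating $f$ in time does not change $|\hat f|$. So if the right-hand side of \eqref{eq_slope} always vanishes, then $\overline Q=0$ for $p^1\ne0$. This means that $\overline\Gamma{}^-/\overline\Gamma{}^+$ equals $e^{\beta_1E}$ for $p^1>0$ and $e^{\beta_2E}$ for $p^1<0$. Continuity at $p^1=0$ forces $\beta_1=\beta_2$.
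\end{proof}

The slope \eqref{eq_slope} does not depend on $\beta_3$, $\chi_1$, $\psi$ or the renormalisation constants, so no choice of these data removes the divergence. The same continuity argument shows that $Q_0\ne0$ if $\beta_1\ne\beta_2$.

\section{Removing the cutoff from the NESS}\label{sec_order}

For a single temperature, the secular terms of \cite{DFP} are avoided by taking $t\to\infty$ before $h\to1$, see \cite{GPS}. For two temperatures this is not so.

\begin{theorem}\label{thm_order}
Let $P(\phi)=\phi^4/4!$ and $\beta_1\ne\beta_2$. There is no sequence $h_n\to1$ along which the states $\omega_N^{V(h_n)}$ converge, up to second order, to a translation invariant functional. In particular, $\lim_{h\to1}\omega_N^{V(h)}$ does not exist at second order.
\end{theorem}

\begin{proof}
Let $F^{(j)}(x,y)$ be the coefficient of $\lambda^j$ in the symmetrised two-point function of $\phi_V$ in $\omega_N^{V(h)}$. Let $w_1(x)$ be the first-order coefficient of the expectation value of $\mR_V(\phi(x)^2)$. We have $\omega_N^{V(h)}=\lim_t\omega_N\circ\alpha_t^V$, so we can use the graph expansion at the start of Appendix \ref{app_second} with $\omega_N$ in place of $\omega$. Applying $K$ in $x$, we find in the region where $h=1$ that
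\begin{equation}\label{eq_SD}
-K_xF^{(2)}=\tfrac12W_N(0)F^{(1)}+\tfrac12w_1(x)F^{(0)}+S_h,
\end{equation}
$$
S_h(x,y)=\int dz\;h(\bz)\Big(-\tfrac16\Re\Delta_{+,N}^3(x-z)\,\Delta_A(z-y)+\tfrac13[\Theta\Im\Delta_{+,N}^3](x-z)\,F^{(0)}(z-y)\Big).
$$
By Proposition \ref{prop_rays}(1) and \eqref{eq_D}, both cubic kernels are finite sums of derivatives of $L^1$ functions. The other factors are bounded with all derivatives after smearing in $y$. Dominated convergence therefore justifies the limit $t\to\infty$ just taken, and shows that $S_h(x,y)\to S(x-y)$ as $h\to1$.

Suppose there is a translation invariant limit. In it, $w_1$ is constant and the $F^{(j)}$ are even functions of $x-y$. By \eqref{eq_SD}, $S$ is even. However, \eqref{eq_ratesFT} gives
$$
S(r)-S(-r)=\tfrac16\Re\Delta_{+,N}^3*\Delta+\tfrac13\Im\Delta_{+,N}^3*F^{(0)}=-4\int d\mu\;E\,Q_0(\bp)\sin(p\cdot r),
$$
which is not zero. For the last assertion, note that a limit along all sequences would be translation invariant, since translating $h$ translates $\omega_N^{V(h)}$.
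\end{proof}

\appendix

\section{Estimates for the linear model}\label{app_linear}

\begin{proof}[Proof of Proposition \ref{prop_rays}]
By \eqref{eq_symbol},
$$
W_G(z,z-r)=\sum_a\int d\mu\;\nu_a(z;\bp)\,e^{-iaEr^0+i\bp\cdot\br},\qquad
\nu_a=\sum_{a'}\int dk\,\sqrt{\tfrac E{E'}}\;\sn_{a'a}\,e^{-iz^0(a'E'-aE)+ikz^1}.
$$
Derivatives of $W_G$ again have symbols of the form \eqref{eq_interface} with diagonal $\sn_i$, so the argument below covers them. Write $\|\nu\|_{\vartheta,M}=\|E^M\nu\|_{H^\vartheta(\bR^3)}$. We first show that
\begin{equation}\label{eq_nu}
\sup_z\|\nu_a(z;\cdot)\|_{\vartheta,M}<\infty\qquad\text{for all $M$ and $\vartheta<\tfrac12$.}
\end{equation}

For $|z^0|\le1$ the $\nu_a$ stay in a bounded set of Schwartz space. Let $s=|z^0|\ge1$ and $2^J\le s<2^{J+1}$. Choose $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near $0$. We split $\nu_a=\sum_{j=0}^{J+1}\nu^j$ by inserting into the diagonal term the factor $\zeta(sk)$ for $j=0$, and the factor $\zeta(2^{-j}sk)-\zeta(2^{1-j}sk)$ for $1\le j\le J$. The remainder, including the off-diagonal term, is $\nu^{J+1}$.

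In $\nu^0$, the distribution $\widetilde\chi_i$ is tested against a bump function of $k$ on the scale $1/s$, and the phase is smooth on that scale. So $\nu^0$ is a convolution of $\chi_i$ with a function of bounded $L^1$ norm, plus a harmless term from $\mathsf r$. The same holds for its $\bp$-derivatives. Thus $\nu^0$ is bounded in Schwartz space.

For $j\ge1$ put $\kappa=2^j/s$. The amplitude of $\nu^j$ and its $\bp$-derivatives are bounded by $C\jb\bp^{-M}\kappa^{-1}\jb{k/\kappa}^{-M}$ for every $M$. Expanding the square and using the first bound in \eqref{eq_osc}, we get
$$
\|\nu^j\|_{0,M}^2\le C\kappa^{-2}\int dk\,dk'\,\jb{k/\kappa}^{-2}\jb{k'/\kappa}^{-2}\jb{s(k-k')}^{-2}\le C2^{-j}.
$$
A $\bp$-derivative of the phase multiplies the amplitude by a symbol of size $2^j\jb{k/\kappa}$. Hence $\|\nu^j\|_{1,M}\le C2^{j/2}$. Interpolation gives $\|\nu^j\|_{\vartheta,M}\le C2^{j(\vartheta-1/2)}$, which proves \eqref{eq_nu}.

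Next fix $j$, let $z^0=s\to\infty$, and substitute $k=k'/s$ in $\nu^0+\dots+\nu^j$. The phase tends to $e^{ik'(\xi-av)}$ with $\xi=z^1/z^0$. The functions $\chi_i(s\,\cdot)$ tend to step functions, and $\mathsf r$ contributes $O(2^j/s)$. Uniformly in $\xi$, the sum therefore approaches the mollification in $\xi$ of $n_\xi(a\bp)$ on the scale $2^{-j}$. The sets $\{|v-\xi|\le\delta\}$ have small weighted measure as $\delta\to0$, uniformly in $\xi$. Letting $j\to\infty$, we obtain
$$
\sup_{\bz}\|\nu_a(z;\cdot)-n_{z^1/z^0}(a\,\cdot)\|_{0,M}\to0.
$$
This proves (2). It also shows that the $n_\xi$ satisfy the bound \eqref{eq_nu}.

For (1), take $\vartheta=9/20$. If $\|\nu\|_{\vartheta,M}\le1$, the Fourier transform of $E^M\nu$ is bounded in $L^{11/7}$, by H\"older's inequality and $\vartheta>3(\frac7{11}-\frac12)$. By \eqref{eq_Lq} with $q=11/4$, the corresponding solution $\varphi$ satisfies $\int|\varphi|^qd^3r\le C\jb{r^0}^{-9/8}$. It is also bounded. So $\nu\mapsto\varphi$ is continuous from $\|\cdot\|_{\vartheta,M}$ to $L^3(\bR^4)$ for large $M$. By Rellich's theorem and \eqref{eq_nu} with larger $\vartheta$ and $M$, our family of $\nu$ is precompact for this norm.
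\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_tube}]
We may assume $x^0,y^0\ge1$ in the first bound. In \eqref{eq_symbol}, use $p^1$, $p'^1$, $p^2$, $p^3$ as variables and absorb the spatial phases into the amplitude. For a Schwartz amplitude, van der Corput's lemma in $p^1$ and in $p'^1$ gives the bound $C(x^0y^0)^{-1/2}$. This settles the off-diagonal terms.

In the diagonal terms, apply $\partial_{x^0}+\partial_{y^0}$. This produces the factor
$$
E'-E=k\,\frac{p^1+p'^1}{E+E'}.
$$
The factor $k$ makes the amplitude a Schwartz function. The factors $p^1$ and $p'^1$ allow one integration by parts, which gains $1/y^0$ and $1/x^0$ respectively. The derivative is thus $O(\min(x^0,y^0)^{-2})$. Now integrate along simultaneous time translations to infinity, where the limit is $W_N$ by Proposition \ref{prop_rays}(2). Derivatives only change the amplitude.

For the second bound, use polar coordinates in each half space $\pm p^1>0$ of \eqref{eq_Wn}. One obtains integrals $\int_0^\infty\rho^2g(\rho)e^{is\sqrt{m^2+\rho^2}}d\rho$, with $g$ smooth on $[0,\infty)$ and rapidly decreasing. One integration by parts and van der Corput's lemma give $O(|s|^{-3/2})$.
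\end{proof}

\section{The second order in the adiabatic limit}\label{app_second}

Let $\omega$ be admissible, $P(\phi)=\phi^4/4!$ and $h=1$. Write $T_l^{(j)}$ for the coefficient of $\lambda^j$ in $T_l$. The field equation and the first-order Bogoliubov map read
$$
\phi_V=\phi-\frac\lambda6\Delta_R\,\psi\,\mR_V(\phi^3),\qquad
\mR_V(\phi(z)^l)=\phi(z)^l-\frac{i\lambda}{4!}\int dz'\,\psi(z'^0)\,\Theta(z^0-z'^0)\,[\phi(z)^l,\phi(z')^4]+O(\lambda^2).
$$
Renormalisation enters only through the distributions $\Theta\Im\Delta_{+,\infty}^l$ with $l=2,3$. They are real and supported in the forward light cone, and their antisymmetrisation $D(r)-D(-r)$ is $\Im\Delta_{+,\infty}^l$. The symbol $\Theta\Im\Delta_{+,G}^3$ is defined by expanding in powers of $W_G$, and likewise for $\Delta_{+,\xi}$.

Let $f_t$ be the time translate of $f$, and put
$$
F_G=\Re\Delta_{+,G},\qquad u_R=\psi\,\Delta_Af_t,\qquad u_F=\psi\,F_Gf_t.
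$$
Wick's theorem gives $C_f=C_4+C_{\rm sun}+C_{\rm tad}$, where
\begin{align*}
C_4&=-\frac13\int dz\;u_R(z)\,T_4^{(1)}(z,z,z,f_t),\\
C_{\rm sun}&=\frac16\int dz\,dz'\,u_R(z)\Re\Delta_{+,G}^3(z,z')\,u_R(z')-\frac23\int dz\,dz'\,u_R(z)\,[\Theta\Im\Delta_{+,G}^3](z,z')\,u_F(z').
\end{align*}
All remaining graphs consist of a single line with mass insertions. Their sum $C_{\rm tad}$ is the coefficient of $\lambda^2$ in $F_\lambda(f_t,f_t)$. Here $F_\lambda$ equals $F_G+\lambda T_2^{(1)}+\lambda^2T_2^{(2)}$ at times before $-\epsilon$, and solves
$$
(K+\lambda U_1+\lambda^2U_2)F_\lambda=0
$$
in both arguments. The potentials are $U_1=\frac12\psi w$ and $U_2=\frac12\psi w_1$, with $w(z)=W_G(z,z)$ and
\begin{equation}\label{eq_w1}
w_1(z)=T_2^{(1)}(z,z)-2\int dz'\,\Delta_R(z-z')U_1(z')W_G(z',z)+(\Pi*U_1)(z),\qquad\Pi=2\Theta\Im\Delta_{+,\infty}^2.
\end{equation}

\subsection{The graph with a spectral four-point function}

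Express $T_4^{(1)}$ through its Cauchy data at time $0$, and insert $E^{-M}E^M$ in each argument, with $M$ large and even. By Proposition \ref{prop_cluster}(2), the differentiated data are bounded by an integrable function of the three relative positions.

Each of the three legs ending at $z$ is now a smoothed propagator. Its $L^3(\bR^3)$ norm is $O(\jb{z^0}^{-1/2})$ by \eqref{eq_Lq}. The fourth leg is a solution with bounded $L^2$ norm. The inequalities of H\"older and Young give
$$
\|T_4^{(1)}(z,z,z,f_t)\|_{L^2(d^3z)}\le C\jb{z^0}^{-3/2}.
$$
Since $u_R$ is bounded in $L^2(d^3z)$, we conclude that $C_4=O(1)$.

\subsection{The sunset graph}

\emph{Vacuum factors.} For $l=1,2,3$, the distributions $\Re\Delta_{+,\infty}^l$, $\Im\Delta_{+,\infty}^l$ and $\Theta\Im\Delta_{+,\infty}^l$ are finite sums
\begin{equation}\label{eq_D}
\sum_\alpha\partial^\alpha D_\alpha,\qquad D_\alpha\in L^{3/l}(\bR^4)\text{ real}.
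\end{equation}
Indeed, positivity of the energy gives
$$
\Delta_{+,\infty}^l(r)=\frac{(i\partial_0)^M}{(M-1)!}\int_0^\infty\tau^{M-1}\Delta_{+,\infty}(r^0-i\tau,\br)^l\,d\tau.
$$
By \eqref{eq_Lq} with $q=3$, the $L^3(\bR^4)$ norm of $\Delta_{+,\infty}(r^0-i\tau,\br)$ is at most $C\tau^{-C}e^{-m\tau/2}$. So the integral converges in $L^{3/l}$ for large $M$. The retarded distribution differs from a smooth step function of $r^0$ times $\Im\Delta_{+,\infty}^l$ by a compactly supported distribution. Such a distribution is a finite sum of derivatives of compactly supported continuous functions.

\emph{Reduction to bounded distances.} By retardation, we may cut off $u_F$ smoothly at times later than the support of $f_t$. Then all Sobolev norms of $u_R$ and $u_F$ on $\bR^4$ are $O(t^{1/2})$. Insert \eqref{eq_D} and integrate by parts in $z'$. This turns $C_{\rm sun}$ into a finite sum of terms
\begin{equation}\label{eq_sunterm}
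\int dz\,dr\;u_R(z)\,\kappa(z,r)\,(\partial^\alpha u)(z-r),\qquad\kappa(z,r)=D(r)\prod_{i=1}^j(\partial^{\alpha_i}W_G)(z,z-r).
\end{equation}
Here $u\in\{u_R,u_F\}$, $0\le j\le3$ and $D\in L^{3/(3-j)}$, and the derivatives of $W_G$ act on its second argument.

Proposition \ref{prop_rays}(1), the symmetry of $W_G$ and H\"older's inequality show that
$$
\sup_z\int_{|r|\ge R}\big(|\kappa(z,r)|+|\kappa(z+r,r)|\big)\,dr
$$
is finite for $R=0$ and tends to zero as $R\to\infty$. By Schur's test, \eqref{eq_sunterm} is bounded by $C\|u_R\|_{L^2}\|\partial^\alpha u\|_{L^2}$. The part with $|r|\ge R$ is at most $t$ times a constant which tends to zero with $1/R$.

\emph{The limit.} Put $\mathcal E[g](z)=\int d\mu\,g(\bp)\,e^{iE(z^0-t)-i\bp\cdot\bz}$. Away from the ends of the time interval $[0,t]$, we have
$$
u_R=2\Re\mathcal E[i\hat f],\qquad u_F=2\Re\mathcal E[(n_N+\tfrac12)\hat f]+o(1).
$$
The error is small in every Sobolev norm on time slices, uniformly in time. This follows from Proposition \ref{prop_rays}(2), because $x^1/x^0\to0$ on the support of $f_t$. By the Schur bound, the error and the ends of the interval contribute $o(t)$.

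Now fix $r$ and $z^0=\theta t$ with $0<\theta<1$. By Proposition \ref{prop_rays}(2), we may replace $\kappa(z,r)$ by the kernel $\kappa_\xi(r)$ built from $W_\xi$, where $\xi=z^1/z^0$. This kernel is bounded and continuous in $\xi$. By \eqref{eq_velocity} with $s=(\theta-1)t$, we may then replace $\xi$ by $\xi(\theta,\bp)$. The terms $\mathcal E\mathcal E$ and $\overline{\mathcal E}\,\overline{\mathcal E}$ in the $\bz$-integral carry the phase $e^{\pm2iE(\theta-1)t}$, and vanish in the limit by the Riemann-Lebesgue lemma. The mixed terms are evaluated by Plancherel's theorem.

On $|r|\le R$ the $\bz$-integral is dominated by $C|D(r)|$. So we can integrate over $r$ and $\theta$, let $R\to\infty$, and undo the integrations by parts. Let $\Sigma$ be either of the two kernels in $C_{\rm sun}$, let $\Sigma_\xi$ be its analogue for $\Delta_{+,\xi}$, and let $g$, $g'$ be the profiles of the two waves. We obtain
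$$
\frac1t\int u_R\,\Sigma\,u\;\longrightarrow\;\Re\int_0^1d\theta\int\frac{d\mu}E\;\overline g\,g'\;\widehat{\Sigma_\xi}(p)\Big|_{\xi=\xi(\theta,\bp)}.
$$
By \eqref{eq_ratesFT}, the Fourier transform of $\Re\Delta_{+,\xi}^3$ is $\frac12(\Gamma_\xi^++\Gamma_\xi^-)$. The imaginary part of the Fourier transform of $\Theta\Im\Delta_{+,\xi}^3$ depends only on its antisymmetrisation, and equals $\frac14(\Gamma_\xi^--\Gamma_\xi^+)$. Therefore
$$
\frac{C_{\rm sun}}t\to\int_0^1d\theta\int\frac{d\mu}E\,|\hat f|^2\Big(\frac{\Gamma_\xi^++\Gamma_\xi^-}{12}-\big(n_N+\tfrac12\big)\frac{\Gamma_\xi^--\Gamma_\xi^+}6\Big)=2\int d\mu\,|\hat f|^2\,\overline Q.
$$

\subsection{Graphs with mass insertions}

It remains to show that $C_{\rm tad}=o(t)$. The idea is to remove pair creation by a change of variables. The remaining evolution acts by commutators, and each commutator gains a power of $t$.

\medskip\noindent\emph{Step 1: a symbol calculus.}
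Let $\eta\in C_0^\infty(\bR)$ be real and equal to $1$ on $[-2,2]$. Multiply the Cauchy data at time $0$ of $W_G$, $T_2^{(1)}$ and $T_2^{(2)}$ by $\eta(x^1/t)\eta(y^1/t)$, and recompute the potentials. By finite speed of propagation, this does not change $C_{\rm tad}$ for large $t$. Call the new symbols $\sn$, $\mathsf t_1$ and $\mathsf t_2$.

The three bisolutions were of interface type. At fixed $\bx-\by$, the new data have $L^1(dy^1)$ norm $O(t)$, and their $y^1$-derivatives have norm $O(1)$. Hence the symbols and their $\bp$-derivatives are bounded by $C\jb\bp^{-M}\rho_1(k)$, where
$$
\rho_L(k)=\frac{\jb{Lk}^{-M}}{|k|+1/t}.
$$
From now on, bounds involving $M$ are asserted for every $M$.

We regard a symbol $X$ as the operator on $L^2(\bR^3)\otimes\mathbb C^2$ which sends momentum $\bp$ to $\bp'$ with amplitude $X(k,\bp)$. Then
$$
(XY)(k,\bp)=\int dk'\,X(k-k',\bp+k'\be)\,Y(k',\bp).
$$
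The norm $\|X\|=\int dk\,\sup_\bp|X|$ is submultiplicative and dominates the operator norm. The symbols $\sn$, $\mathsf t_1$, $\mathsf t_2$ are self-adjoint and have norm $O(\log t)$.

The free evolution is $(\cU_sX)_{a'a}=e^{-is(a'E'-aE)}X_{a'a}$. We write $X_d$ and $X_o$ for the diagonal and off-diagonal parts of the matrix $X$. We write $\tr_sX$ for the function of $x^1$ obtained from \eqref{eq_symbol} with symbol $X$ by putting $x=y$ and $x^0=s$.

Fix a small $\delta>0$ and let $t_0=t^\delta$. The notation $X\prec Y$ means $|X|\le C_\delta t^{c\delta}Y$ with $c$ independent of $\delta$. The constants may depend on $M$ and on the number of derivatives, but only finitely many such bounds are used. We call
\begin{itemize}
\item a symbol $X$ \emph{regular} if $\partial_\bp^\alpha X\prec\rho_1(k)$;
\item a family $X(s)$, $t_0\le s\le2t$, \emph{slow} if $\partial_s^j\partial_\bp^\alpha X\prec s^{-j}\rho_s(k)$ for $j=0,1$.
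\end{itemize}
A potential $U$ is called slow if $\widetilde U(s,k)$ is. Both classes are closed under products and adjoints, since convolving the weights costs a factor $\log t$. All $\bp$-derivatives of $E'-E$ are $O(|k|)$, so multiplication by $e^{\pm is(E'-E)}$ preserves slowness.

For scalar symbols,
\begin{align*}
[X,Y](k,\bp)=\int dk'\,\Big\{&\big(X(k-k',\bp+k'\be)-X(k-k',\bp)\big)\,Y(k',\bp)\\
&-X(k-k',\bp)\,\big(Y(k',\bp+(k-k')\be)-Y(k',\bp)\big)\Big\}.
\end{align*}
The two differences gain factors $|k'|$ and $|k-k'|$. For scalar slow $X$, $X'$ and scalar regular $Y$, it follows that
\begin{equation}\label{eq_comm}
\partial_\bp^\alpha[X(s),Y]\prec\jb k^{-M},\qquad\partial_\bp^\alpha[X'(s'),[X(s),Y]]\prec\Big(|k|+\frac1{s'}\Big)\jb k^{-M}.
\end{equation}

By variation of constants, the symbol of $F_\lambda$ in the interaction picture at time $s$ is $\mathsf W(s)\mathsf F\mathsf W(s)^*$. Here $\mathsf F=\frac12+\sn+\lambda\mathsf t_1+\lambda^2\mathsf t_2$, $\mathsf W(-\epsilon)=1$, and
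$$
\dot{\mathsf W}=A[\lambda U_1+\lambda^2U_2]\,\mathsf W,\qquad A[U]_{a'a}(s;k,\bp)=-ia'\,\frac{\widetilde U(s,k)}{2\sqrt{E'E}}\;e^{is(a'E'-aE)}.
$$
The operator norm of $A[U](s)$ is at most $C\|U(s)\|_\infty$. For real $U$, the symbol $A=A[U]$ satisfies
\begin{equation}\label{eq_Lie}
A\mathsf j+\mathsf jA^*=0,\qquad\mathsf j=\operatorname{diag}(1,-1).
\end{equation}
This relation passes to diagonal parts, off-diagonal parts and commutators. It implies that $A_d$ is anti-self-adjoint.

\medskip\noindent\emph{Step 2: the potential $U_1$.}
Split $w=w_d+w_o$, where $w_d=\tr_s\sn_d$ and $w_o=\tr_s\sn_o$ are real. By \eqref{eq_osc}, for all $j$ and $s$,
\begin{equation}\label{eq_w}
|\partial_s^j\widetilde w_d|\le C\jb s^{-j}\rho_{\jb s}(k),\qquad|\partial_s^j\widetilde w_o|\le C\jb s^{-3/2}\rho_1(k).
\end{equation}
Let $U_1'=U_1$ for $s<t_0$ and $U_1'=\frac12w_d$ for $s\ge t_0$. Then
\begin{equation}\label{eq_U1}
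\int ds\,dk\,|\widetilde U_1-\widetilde U_1'|\le Ct^{-\delta/2}\log t.
\end{equation}

For $s\ge t_0$ write $A[U_1']=A_d+A_o$, and define $B(s)=-\int_s^\infty A_o(s')\,ds'$ as an improper integral. The phase of $A_o$ has frequency $E'+E\ge2m$. Repeated integration by parts, using \eqref{eq_w}, shows that $\cU_sB(s)$ is slow. The families $A_d(s)$ and $\cU_sA_o(s)$ are slow as well. Moreover,
\begin{equation}\label{eq_X}
\int_{-\epsilon}^sA[U_1']=X_0+B(s)+\int_{t_0}^sA_d,\qquad X_0=\int_{-\epsilon}^{t_0}A[U_1']-B(t_0).
\end{equation}
The symbol $X_0$ is regular, because each $\bp$-derivative of a phase costs at most a factor $Ct_0$.

\medskip\noindent\emph{Step 3: the potential $U_2$.}
We claim that there is a real potential $U_2'$, vanishing for $s<t_0$ and slow for $s\ge t_0$, such that
\begin{equation}\label{eq_U2}
\int_{-\epsilon}^{2t}\|U_2(s)-U_2'(s)\|_\infty\,ds\le Ct^{1-\delta/2}\log^2t+Ct^{1/2+c\delta}.
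\end{equation}
In symbols, \eqref{eq_w1} reads
$$
w_1=\tr_s(\mathsf t_1+X\sn+\sn X^*)+\Pi*U_1,\qquad X=\int_{-\epsilon}^sA[U_1].
$$
For $s\le t_0$ we have $w_1\prec1$, which is negligible. Let $s\ge t_0$. By \eqref{eq_U1}, replacing $U_1$ by $U_1'$ in $X$ changes $w_1$ by $O(t^{-\delta/2}\log^2t)$. We now insert \eqref{eq_X}, and note that all products with $\sn$ decrease rapidly in $\bp$.

Consider first $\mathsf t_1$, $X_0\sn$, $B(s)\sn$ and their adjoints. We have $B_{a,-a}=e^{2iasE'}\times(\text{slow})$. So after applying $\cU_s$, each entry of these symbols is a phase $e^{is(\pm E'\pm E)}$ times an amplitude $Y$ with $\partial_s^j\partial_\bp^\alpha Y\prec s^{-j}\jb\bp^{-M}\rho_1(k)$ for $j=0,1$. By \eqref{eq_osc}, entries with phase $E'-E$ contribute slow potentials. Entries with phase $E'+E$ contribute $\prec s^{-3/2}$.

Consider next $Y=\int_{t_0}^s[A_d,\sn]$. By \eqref{eq_comm}, its diagonal entries satisfy $\partial_s^j\partial_\bp^\alpha Y\prec s^{1-j}\jb\bp^{-M}\jb k^{-M}$. They contribute a slow potential, by \eqref{eq_osc} and the inequality $s\jb{sk}^{-M-1}\le C\rho_s(k)$. The off-diagonal entries are $s$ times a regular symbol and contribute $\prec s^{-1/2}$.

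Finally, consider $\Pi*U_1$. For times $\tau>0$, the spatial Fourier transform of $\Pi$ at momentum $k\be$ is a constant multiple of
$$
\int_{\sqrt{4m^2+k^2}}^\infty d\Omega\,\sqrt{1-\frac{4m^2}{\Omega^2-k^2}}\;\sin(\tau\Omega).
$$
This is $O(\jb k^C\tau^{-3/2})$ for $\tau\ge1$, the decay being determined by the square root at the threshold. So $\Pi$ is a compactly supported distribution plus a kernel obeying this bound. Cut the convolution off smoothly to $\tau\le s/2$, with a cutoff depending on $\tau/s$. By \eqref{eq_w}, the contribution of $w_d$ to this part is slow. The contribution of $w_o$ and the remaining part of the convolution are $\prec s^{-1/2}$.

Collecting the slow terms and taking the real part proves \eqref{eq_U2}.

\medskip\noindent\emph{Step 4: removing pair creation.}
Estimate the Dyson series for $\mathsf W$ in the operator norm, using $\int_{-\epsilon}^{2t}\|U_1(s)\|_\infty ds\le Ct\log t$. By \eqref{eq_U1} and \eqref{eq_U2}, replacing $U_1,U_2$ by $U_1',U_2'$ changes $C_{\rm tad}$ by
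$$
O(t^{1-\delta/2}\log^3t)+O(t^{1/2+c\delta}).
$$
We make this replacement, and work modulo $\lambda^3$. For $s\ge t_0$ put
$$
\mathsf W(s)=e^{\lambda B(s)}\,\mathsf Z(s)\,e^{-\lambda B(t_0)}\,\mathsf W(t_0).
$$
Since $\dot B=A_o$, we have $\mathsf Z(t_0)=1$ and
$$
\dot{\mathsf Z}=(\lambda A_d+\lambda^2G)\,\mathsf Z,\qquad G=A[U_2']+[A_d,B]+\tfrac12[A_o,B].
$$
The family $\cU_sG(s)$ is slow, and $G$ satisfies \eqref{eq_Lie}. Hence $G_d$ is slow and anti-self-adjoint. One integration by parts in $s$ gives $\|\int_{t_0}^tG_o\|\prec1$.

Let $\frac12+\sn+\lambda\sn^{(1)}+\lambda^2\sn^{(2)}$ be the result of transforming $\mathsf F$ by $e^{-\lambda B(t_0)}\mathsf W(t_0)$. Then $\sn^{(1)}$ and $\sn^{(2)}$ are regular, as in Step 2. Transforming further by $\mathsf Z(t)$ gives $\frac12+\sn+\lambda\mathsf C_1+\lambda^2\mathsf C_2$, where
\begin{align*}
\mathsf C_1&=\sn^{(1)}+\int_{t_0}^t[A_d,\sn],\\
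\mathsf C_2&=\sn^{(2)}+\int_{t_0}^t\big([A_d,\sn^{(1)}]+[G_d,\sn]\big)+\int_{t_0<s<s'<t}[A_d(s'),[A_d(s),\sn]]\\
&\qquad+\int_{t_0}^t\big(G_o(\tfrac12+\sn)+(\tfrac12+\sn)G_o^*\big).
\end{align*}

\medskip\noindent\emph{Step 5: evaluation.}
We have
$$
F_\lambda(f_t,f_t)=\big\langle g_\lambda,\,\cU_t\big(\tfrac12+\sn+\lambda\mathsf C_1+\lambda^2\mathsf C_2\big)\,g_\lambda\big\rangle.
$$
The vector $g_\lambda$ is obtained from $f$ by the evolution over the bounded interval between time $t$ and the support of $f_t$, followed by the adjoint of $e^{\lambda\cU_tB(t)}$. These operators have regular coefficients. So the coefficients of $g_\lambda$ are Schwartz functions with seminorms $\prec1$.

The terms $\frac12+\sn$, $\sn^{(1)}$, $\sn^{(2)}$ and the $G_o$-term have operator norm $\prec1$. For the commutators we use \eqref{eq_osc} in the $\bp$-integral. In diagonal entries this supplies a factor $\jb{tk}^{-M}$. By \eqref{eq_comm}, the single and the double commutators then contribute, respectively,
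$$
\prec\int_{t_0}^tds\int dk\,\jb{tk}^{-M}\prec1,\qquad\prec\int_{t_0<s<s'<t}ds\,ds'\Big(\frac1{t^2}+\frac1{ts'}\Big)\prec1.
$$
In off-diagonal entries, \eqref{eq_osc} supplies a factor $t^{-3/2}$. The integrands are regular and there are at most two time integrals, so these entries contribute $\prec t^{1/2}$. Altogether,
$$
C_{\rm tad}=O(t^{1-\delta/2}\log^3t)+O(t^{1/2+c\delta}),
$$
which is $o(t)$ for small $\delta$. This completes the proof of Theorem \ref{thm_adiabatic}.

\section{Clustering of spectral subgraphs}\label{app_cluster}

\begin{proof}[Proof of Proposition \ref{prop_cluster}]
We adapt the argument of \cite{FL}. Insert a smooth $\mathbb Z^3$-periodic partition of unity into the argument of $\mR_V$, so that $K_V=\sum_{\by\in\mathbb Z^3}K_\by$. At each order, the $K_\by$ translated back to the origin form a bounded family of microcausal functionals with support in a fixed compact set. This holds uniformly along a sequence $h_n\to1$, and also after normal ordering with respect to $\omega_\beta$. Each $K_\by$ is independent of $h$ once $h=1$ on a fixed ball around $\by$.

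Consider a connected graph with vertices $K_{\by_1},\dots,K_{\by_n}$ at imaginary times $u_1<\dots<u_n$, and with the external points at imaginary time $0$. View these times as points on a circle of length $\beta$. Each propagator is a sum of two terms, one for each arc joining its end points. The term for an arc of length $d$ is an integral over the mass shell with weight $(1+b_\beta)e^{-dE}$, and its energy flows along the arc in the positive direction. Some gap between consecutive points has length at least $\beta/(n+1)$. The energies of all arcs crossing this gap are exponentially damped. Cut the circle there, so that all other arcs run forward in a linear order.

Let $E_{\rm in}$ and $E_{\rm out}$ be the total incoming and outgoing energies at a vertex. By microcausality, the Fourier transform of its kernel is bounded by
$$
C\jb{E_{\rm out}}^{-M}\jb{E_{\rm in}}^{M+C_0},
$$
and also by the same expression with ``in'' and ``out'' exchanged. The same holds for its momentum derivatives.

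Use the first bound for the vertices which precede the external points in the linear order, and the second for those which follow them. Choose the exponents $M$ to decrease sufficiently fast from the two ends inwards. Then the growth at each vertex is compensated by the decay at vertices closer to the same end, or by the arcs crossing the gap. Every line either crosses the gap, leaves a vertex of the first kind, or enters one of the second kind. So the integrand is a Schwartz function of all line momenta, uniformly in the $u_j$, in $h$, and in bounded real times.

The amplitude is the Fourier transform of this function, evaluated at the spatial separations along the lines. Since the graph is connected, the amplitude is smooth and decreases rapidly, with all derivatives, in the diameter of the set $\{\bx_1,\dots,\bx_l,\by_1,\dots,\by_n\}$. It solves the free equation in each $x_i$, and only finitely many graphs occur at each order.

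For fixed $h$ the sum over the $\by_j$ is finite, which gives (1). For $h\to1$, dominated convergence gives a limit with the decay stated in (2), and this limit does not depend on the sequence. Applying this to translated sequences shows that it is translation invariant.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} T.~Altherr and D.~Seibert, \emph{Problems of perturbation series in non-equilibrium quantum field theories}, Phys.\ Lett.\ B 333 (1994) 149.
\bibitem{BCEP} D.~Benedetto, F.~Castella, R.~Esposito and M.~Pulvirenti, \emph{On the weak-coupling limit for bosons and fermions}, Math.\ Models Methods Appl.\ Sci.\ 15 (2005) 1811.
\bibitem{BM} D.~D.~Botvich and V.~A.~Malyshev, \emph{Unitary equivalence of temperature dynamics for ideal and locally perturbed Fermi-gas}, Commun.\ Math.\ Phys.\ 91 (1983) 301.
\bibitem{BF} R.~Brunetti and K.~Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds}, Commun.\ Math.\ Phys.\ 208 (2000) 623.
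\bibitem{Doyon} B.~Doyon, A.~Lucas, K.~Schalm and M.~J.~Bhaseen, \emph{Non-equilibrium steady states in the Klein-Gordon theory}, J.\ Phys.\ A 48 (2015) 095002.
\bibitem{DFP} N.~Drago, F.~Faldino and N.~Pinamonti, \emph{On the stability of KMS states in perturbative algebraic quantum field theories}, Commun.\ Math.\ Phys.\ 357 (2018) 267, arXiv:1609.01124.
\bibitem{FL} K.~Fredenhagen and F.~Lindner, \emph{Construction of KMS states in perturbative QFT and renormalized Hamiltonian dynamics}, Commun.\ Math.\ Phys.\ 332 (2014) 895, arXiv:1306.6519.
\bibitem{FMU} J.~Fr\"ohlich, M.~Merkli and D.~Ueltschi, \emph{Dissipative transport: thermal contacts and tunnelling junctions}, Ann.\ Henri Poincar\'e 4 (2003) 897.
\bibitem{GPS} S.~Galanda, N.~Pinamonti and L.~Sangaletti, \emph{Secular growths and their relation to equilibrium states in perturbative QFT}, arXiv:2312.00556.
\bibitem{GL} C.~Greiner and S.~Leupold, \emph{Interpretation and resolution of pinch singularities in non-equilibrium quantum field theory}, arXiv:hep-ph/9804239.
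\bibitem{HV} T.-P.~Hack and R.~Verch, \emph{Non-equilibrium steady states for the interacting Klein-Gordon field in 1+3 dimensions}, arXiv:1806.00504.
\bibitem{LS} J.~Lukkarinen and H.~Spohn, \emph{Weakly nonlinear Schr\"odinger equation with random initial data}, Invent.\ Math.\ 183 (2011) 79, arXiv:0901.3283.
\bibitem{MSW} B.~Marshall, W.~Strauss and S.~Wainger, \emph{$L^p$--$L^q$ estimates for the Klein-Gordon equation}, J.\ Math.\ Pures Appl.\ 59 (1980) 417.
\bibitem{Ruelle} D.~Ruelle, \emph{Natural nonequilibrium states in quantum statistical mechanics}, J.\ Stat.\ Phys.\ 98 (2000) 57.
\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
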